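\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cover}{\mathcal{C}}
\newcommand{\scen}{\mathcal{S}}
\newcommand{\hilb}{\mathcal{H}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{Causal Join Trees:\\ Vorob'ev's Theorem for Contextuality with Causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the causal contextuality scenarios in which every empirical model has a classical explanation. In these scenarios, due to Abramsky, Barbosa and Searle, earlier outcomes determine which measurements can be performed next. Our criterion extends Vorob'ev's theorem to arbitrary enabling relations and covers: under each assignment of outcomes the contexts must admit a causal join tree, and the tree may vary with the assignment. Testing the criterion is coNP-complete.
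For quantum models, we show that the corresponding criterion is chordality if the enabling relation is stable, and that in general it is undecidable whether a scenario has a contextual quantum model.
\end{abstract}

\section{Introduction}

A contextuality scenario lists some measurements and the \emph{contexts} in which they can be performed together. An \emph{empirical model} gives a distribution of outcomes for each context, such that overlapping contexts agree. The model is \emph{noncontextual} if these distributions are the marginals of a single global distribution~\cite{AB11}. Two theorems tell us which scenarios leave room for contextuality. By Vorob'ev's theorem~\cite{Vor62}, all empirical models are noncontextual exactly if the contexts form an acyclic hypergraph. All \emph{quantum} models are noncontextual exactly if the graph of compatible measurements is chordal~\cite{RSKK12,XC19}.

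Both theorems concern \emph{flat} scenarios, where every measurement is available from the start. Abramsky, Barbosa and Searle~\cite{ABS24} introduced \emph{causal} scenarios, where a measurement has to be enabled by the outcomes of others. Their framework accommodates Bell experiments on a causal background, adaptive measurement-based computation, and causal networks. They name Vorob'ev's theorem among the parts of the flat theory that should be carried over~\cite[Sect.~2]{ABS24}. To our knowledge, this has remained open. We settle the problem for all finite causal scenarios, under the usual proviso that each measurement has at least two outcomes.

Consider an experiment with four binary measurements. The measurements $a$ and $b$ are available initially, $c$ is enabled by the outcome $a=0$, and $d$ by the outcome $a=1$. The contexts are
\[
C_1=\{a,b,c\},\qquad C_2=\{a,b,d\},\qquad C_3=\{a,c,d\}.
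\]
This hypergraph is cyclic. Nevertheless, every model is noncontextual. Once the outcome of $a$ is fixed, the measurements that actually take place can be arranged in a tree, along which the distributions can be glued (Fig.~\ref{fig:switch}). No single tree serves both outcomes.

Acyclicity of the contexts is not sufficient either. In an example from~\cite[Sect.~7]{ABS24}, the measurements $a$ and $b$ are available initially, $z$ is enabled by $a=0$ and also by $b=0$, and the contexts are $\{a,z\}$ and $\{b,z\}$. Nothing can be measured within their intersection. A model may therefore return $a=0,z=0$ in the first context and $b=0,z=1$ in the second, which has no global explanation.

\begin{figure}[t]
\centering
\begin{tikzpicture}[ctx/.style={draw,rounded corners,inner sep=5pt,minimum width=2.2cm}]
\node at (-2.3,1.3) {$a=0$:};
\node[ctx] (p) at (0,1.3) {$C_2:\ a,b$};
\node[ctx] (q) at (4,1.3) {$C_1:\ a,b,c$};
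\node[ctx] (r) at (8,1.3) {$C_3:\ a,c$};
\draw (p) -- node[above] {\small $a,b$} (q);
\draw (q) -- node[above] {\small $a,c$} (r);
\node at (-2.3,0) {$a=1$:};
\node[ctx] (s) at (0,0) {$C_1:\ a,b$};
\node[ctx] (t) at (4,0) {$C_2:\ a,b,d$};
\node[ctx] (u) at (8,0) {$C_3:\ a,d$};
\draw (s) -- node[above] {\small $a,b$} (t);
\draw (t) -- node[above] {\small $a,d$} (u);
\end{tikzpicture}
\caption{Causal join trees for the first introductory example. A node shows the measurements that take place in a context. An edge shows those that take place in the intersection of two contexts.}
\label{fig:switch}
\end{figure}

Our criterion accounts for both examples. For each assignment of outcomes it asks for a \emph{causal join tree}, in which a measurement shared by two contexts can be performed within every intersection along the path between them. The difficulty in using such trees is that the tree depends on the outcomes, while the outcomes are to be drawn along the tree. We resolve this circularity by building the tree and drawing the outcomes together, always moving to a context that overlaps most with one already sampled. The resulting distribution turns out not to depend on the context where we start, and this gives it the correct marginals.

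We show that a scenario satisfies the criterion if and only if all its models are noncontextual, and that every other scenario has a strongly contextual model (Theorem~\ref{thm:main}). The quantum criterion extends in a similar way to \emph{stable} scenarios, where the outcomes single out one cause for each measurement that takes place (Theorem~\ref{thm:stable}). Beyond stable scenarios there is no effective criterion: the existence of a contextual quantum model is undecidable (Theorem~\ref{thm:undecidable}).

Section~\ref{sec:scenarios} recalls causal scenarios, and Section~\ref{sec:trees} introduces causal join trees. We prove that the criterion is sufficient in Section~\ref{sec:gluing} and that it is necessary in Section~\ref{sec:obstructions}. Section~\ref{sec:quantum} treats quantum models of stable scenarios, and Section~\ref{sec:deciding} the decision problems. Sections~\ref{sec:related} and~\ref{sec:conclusions} discuss earlier work and open questions.

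\section{Causal Scenarios}
\label{sec:scenarios}

The definitions in this section follow~\cite{ABS24}. Let $X$ be a finite set of \emph{measurements}, each $x\in X$ with a finite set $O_x$ of at least two \emph{outcomes}. A \emph{section} is a partial function $s$ on $X$ with $s(x)\in O_x$, which we identify with its set of \emph{events} $(x,s(x))$. Sections are \emph{consistent} if their union is a section. An \emph{assignment} is a section with domain $X$. A (\emph{causal contextuality}) \emph{scenario} $\scen=(X,O,\vdash,\cover)$ has in addition an \emph{enabling relation} $\vdash$ between sections and measurements, and a \emph{cover} $\cover$, which is a set of subsets of $X$ with union $X$. The members of $\cover$ are the \emph{contexts}. The scenario is \emph{flat} if $\emptyset\vdash x$ for all $x$.

\runin{Histories and runs.}
A measurement $x$ is \emph{accessible} at a section $s$ if $x\notin\dom s$ and $t\vdash x$ for some $t\subseteq s$. A \emph{history} is a section that can be obtained from $\emptyset$ by repeatedly adding an event $(x,o)$ with $x$ accessible. We call such a sequence of steps a \emph{construction}. The union of consistent histories is a history. Hence, for every section $s$ and every $U\subseteq X$, there is a largest history $s[U]\subseteq s$ whose domain is contained in $U$. It satisfies $s[U][V]=s[U\cap V]$.

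A \emph{run} over $U$ is a history with domain contained in $U$ at which no $x\in U$ is accessible. We write $\Gamma(U)$ for the set of these runs. If $r\in\Gamma(U)$ and $V\subseteq U$, then $r[V]\in\Gamma(V)$; this is the \emph{restriction} of $r$. For an assignment $g$, the history $g[U]$ is a run over $U$. Its domain
\[
U^g=\dom g[U]
\]
is the \emph{active part} of $U$ under $g$.

In~\cite{ABS24}, the elements of $\Gamma(U)$ are presented as \emph{strategies}. A strategy is a nonempty set $\sigma$ of histories with domain in $U$ that is closed under sub-histories and contains exactly one extension $h\cup\{(x,o)\}$ for each $h\in\sigma$ and each $x\in U$ accessible at $h$. The two presentations are equivalent. The sub-histories of a run form a strategy. Conversely, a strategy $\sigma$ contains a run $r$, obtained by extending $\emptyset$ as long as possible. If $h\subseteq r$ is a history and $x\in U$ is accessible at $h$, then $r$ is defined at $x$, and $h\cup\{(x,r(x))\}$ is the unique extension in $\sigma$. By induction on constructions, $\sigma$ consists of the sub-histories of $r$. Keeping only the histories with domain in $V$, which is restriction in~\cite{ABS24}, yields the sub-histories of $r[V]$.

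\begin{lemma}[Locality]
\label{lem:locality}
Let $g,g'$ be assignments and $U\subseteq X$.
\begin{enumerate}
\item[(a)] If $r\in\Gamma(U)$ and $r\subseteq g$, then $r=g[U]$. In particular, $g'[U]=g[U]$ if $g$ and $g'$ agree on $U^g$.
\item[(b)] If $g$ and $g'$ disagree somewhere on $U^g$, then they disagree somewhere on $U^g\cap U^{g'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $r\subseteq g[U]$. If the inclusion were strict, then the first measurement outside $\dom r$ in a construction of $g[U]$ would be accessible at $r$.
(b) Let $x$ be the first measurement in a construction of $g[U]$ with $g(x)\neq g'(x)$. The history preceding $x$ is contained in $g'$, so $x\in U^{g'}$.
\end{proof}

\noindent\textbf{Empirical models.}
An (\emph{empirical}) \emph{model} is a family of probability distributions $e_C$ on $\Gamma(C)$, for $C\in\cover$, such that $e_C$ and $e_D$ have the same marginal on $\Gamma(C\cap D)$. It is \emph{noncontextual} if the $e_C$ are the marginals of one distribution on $\Gamma(X)$, and \emph{contextual} otherwise. Equivalently, it is noncontextual if there is a random assignment $f$ such that $f[C]$ has distribution $e_C$ for every $C$. It is \emph{strongly contextual} if no assignment $f$ satisfies $e_C(f[C])>0$ for all $C$.

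A \emph{possibilistic model} is a family of nonempty sets $S_C\subseteq\Gamma(C)$ such that $S_C$ and $S_D$ restrict to the same subset of $\Gamma(C\cap D)$. It is noncontextual if every $r\in S_C$ equals $f[C]$ for some assignment $f$ with $f[D]\in S_D$ for all $D$.

A history is \emph{feasible} if its domain is contained in a context. A \emph{valuation} is a nonnegative function $e$ on feasible histories with $e(\emptyset)=1$ and
\begin{equation}
\label{eq:valuation}
e(h)=\sum_{o\in O_x} e(h\cup\{(x,o)\})
\end{equation}
whenever $x$ is accessible at $h$ and $\dom h\cup\{x\}$ is contained in a context.

\begin{lemma}[Valuations]
\label{lem:valuations}
Models correspond bijectively to valuations by
\[
e(h)=\sum_{r\in\Gamma(C),\ h\subseteq r} e_C(r)\qquad(\dom h\subseteq C\in\cover).
\]
For $U\subseteq C$, the marginal of $e_C$ on $\Gamma(U)$ is given by $e$.
\end{lemma}

\begin{proof}
Let $\dom h\subseteq U\subseteq C$ and $r\in\Gamma(C)$. Then $h\subseteq r$ iff $h\subseteq r[U]$, and for $h\in\Gamma(U)$ this means $h=r[U]$. Given a model, the case $U=C\cap D$ shows that the sum is independent of $C$. Equation~\eqref{eq:valuation} holds because every run over $C$ that contains $h$ is defined at each $x\in C$ accessible at $h$. Given a valuation, put $e_C(r)=e(r)$. The displayed formula follows from~\eqref{eq:valuation} by downward induction on $h$. For $h=\emptyset$ it shows that $e_C$ is a distribution, and for $h\in\Gamma(U)$ it gives the marginals.
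\end{proof}

\noindent\textbf{Hypergraphs.}
A \emph{hypergraph} is a finite family $(E_i)_{i\in I}$ of finite sets. Its \emph{primal graph} has the vertex set $\bigcup_i E_i$, and two vertices are adjacent if they lie in a common $E_i$. The hypergraph is \emph{conformal} if every clique of the primal graph is contained in some $E_i$. It is \emph{chordal} if the primal graph has no chordless cycle of length at least four, and \emph{acyclic} if it is conformal and chordal. A \emph{join tree} is a tree on $I$ such that $E_i\cap E_j\subseteq E_k$ for every $k$ on the path from $i$ to $j$. We use the theorem of Beeri, Fagin, Maier and Yannakakis~\cite{BFMY83} that a hypergraph is acyclic iff it has a join tree.

\section{Causal Join Trees}
\label{sec:trees}

Two contexts are required to agree only on what can be performed within their intersection. Under an assignment $g$ this is $(C\cap D)^g$, which may be smaller than $C^g\cap D^g$. Our trees are designed with this gap in mind.

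A \emph{causal join tree} for $g$ is a tree $T$ on $\cover$ such that, for all contexts $C$ and $D$,
\[
C^g\cap D^g\subseteq (E\cap F)^g\quad\text{for every edge $EF$ on the path from $C$ to $D$.}
\]
A scenario is \emph{causally acyclic} if every assignment has a causal join tree. In a flat scenario we have $U^g=U$, so causal acyclicity is just acyclicity of the cover.

\begin{example}
The first scenario of the introduction is causally acyclic, with the trees of Fig.~\ref{fig:switch}. The second is not. If $g(a)=g(b)=0$, then $z$ is active in both contexts but not in their intersection. \qed
\end{example}

The next two lemmas adapt familiar properties of join trees~\cite{BG81,Lau96}. Give each pair of contexts the \emph{weight} $w_g(CD)=|(C\cap D)^g|$.

\begin{lemma}[Maximum Weight]
\label{lem:weight}
Every tree on $\cover$ has weight at most $\sum_C|C^g|-|\bigcup_C C^g|$, with equality iff it is a causal join tree for $g$. Thus, if $g$ has a causal join tree, then every tree of maximum weight is one.
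\end{lemma}

\begin{proof}
Let $x$ be active in $n_x\ge1$ contexts. The tree edges $CD$ with $x\in(C\cap D)^g$ form a forest on these contexts. There are at most $n_x-1$ of them, with equality iff this forest is connected. The tree is a causal join tree iff all these forests are connected. Summing over $x$ proves the claim.
\end{proof}

\begin{lemma}[Separators]
\label{lem:separators}
The multiset of histories $g[C\cap D]$, where $CD$ ranges over the edges of a causal join tree for $g$, is the same for all such trees.
\end{lemma}

\begin{proof}
For $Z\subseteq X$, let $n_Z$ be the number of contexts with $Z\subseteq C^g$. The edges with $Z\subseteq(C\cap D)^g$ form a connected forest on these contexts, so their number is $\max(n_Z-1,0)$. By downward induction on $Z$, the number of edges with $(C\cap D)^g=Z$ does not depend on the tree either. The history $g[C\cap D]$ is determined by $g$ and its domain.
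\end{proof}

There are two ways in which a causal join tree can fail to exist. Let $H_g$ be the hypergraph $(C^g)_{C\in\cover}$. For a measurement $x$, let $G^g_x$ be the graph whose vertices are the contexts with $x\in C^g$ and whose edges are the pairs $CD$ with $x\in(C\cap D)^g$. The empty graph counts as connected.

\begin{lemma}[Decomposition]
\label{lem:decomposition}
An assignment $g$ has a causal join tree iff $H_g$ is acyclic and all graphs $G^g_x$ are connected.
\end{lemma}

\begin{proof}
A causal join tree is a join tree of $H_g$ and connects each $G^g_x$. Conversely, let $T$ be a join tree of $H_g$ and let all $G^g_x$ be connected. It suffices to show $C^g\cap D^g\subseteq(C\cap D)^g$ for every edge $CD$ of $T$. Let $x\in C^g\cap D^g$. Deleting $CD$ splits $T$ into two parts, and some edge $EF$ of $G^g_x$ joins these parts. Since $T$ is a join tree,
\[
x\in(E\cap F)^g\subseteq E^g\cap F^g\subseteq C\cap D .
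\]
So $g[E\cap F]$ is a history in $g$ with domain contained in $C\cap D$. It is therefore contained in $g[C\cap D]$, which gives $x\in(C\cap D)^g$.
\end{proof}

\section{Gluing}
\label{sec:gluing}

In this section the scenario is causally acyclic and has $m$ contexts. By Lemma~\ref{lem:weight}, a causal join tree for $g$ can be found by Prim's algorithm~\cite{Pri57}, which starts at a root and repeatedly adds a heaviest edge leaving the current tree. To take its next step, the algorithm needs only the weights of edges at contexts it has already visited. These are known as soon as we have drawn runs for the visited contexts, because
\begin{equation}
\label{eq:known}
w_g(DC)=\bigl|\dom g[D][C]\bigr| .
\end{equation}
We can thus execute the algorithm before $g$ is known.

An \emph{exploration} with root $D_1\in\cover$ starts by choosing a run $r_1\in\Gamma(D_1)$. Suppose that it has visited $D_1,\dots,D_j$ and chosen $r_1,\dots,r_j$, where $j<m$. It continues as follows.
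\begin{enumerate}
\item[(E1)] Select an index $i\le j$ and an unvisited context $C$ that maximize $|\dom r_i[C]|$, breaking ties by a fixed rule. Put $D_{j+1}=C$ and record the edge $D_iC$.
\item[(E2)] Choose a run $r_{j+1}\in\Gamma(C)$ with $r_{j+1}[D_i]=r_i[C]$.
\end{enumerate}
Step (E2) compares the new run with only one earlier run, and only on the measurements that are active in the intersection. This is enough.

\begin{lemma}[Consistency]
\label{lem:consistency}
The runs chosen in an exploration are consistent.
\end{lemma}

\begin{proof}
Suppose that $s=r_1\cup\dots\cup r_j$ is a section but $r_{j+1}$ is inconsistent with it. Let $i$ and $C=D_{j+1}$ be as in (E1). In a construction of $r_{j+1}$, let $(x,o)$ be the first event with $x\in\dom s$ and $s(x)\ne o$, and let $t$ be the history preceding it. Then $s\cup t$ extends to an assignment $g$.

By Lemma~\ref{lem:locality}(a), $g[D_a]=r_a$ for all $a\le j$. By~\eqref{eq:known}, the $j$ edges recorded so far are the first $j$ edges of an execution of Prim's algorithm for $w_g$. They therefore belong to a tree $T$ of maximum weight, which is a causal join tree for $g$ by Lemma~\ref{lem:weight}.

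We have $x\in D_a^g$ for some $a\le j$. We also have $x\in C^g$, because $x$ is accessible at the history $t\subseteq g[C]$. The first $j-1$ recorded edges connect $D_1,\dots,D_j$, so the path in $T$ from $C$ to $D_a$ begins with the edge $CD_i$. Hence $x\in(C\cap D_i)^g=\dom r_i[C]$. By (E2), $o=r_{j+1}(x)=r_i(x)=s(x)$, a contradiction.
\end{proof}

Now let $e$ be a model. In the \emph{random exploration}, we draw $r_1$ from $e_{D_1}$, and we draw $r_{j+1}$ from $e_C$ conditioned on the equation in (E2). By Lemma~\ref{lem:valuations}, this equation has probability $e(r_i[C])\ge e(r_i)>0$.

\begin{example}
Start the first introductory scenario at $C_3$. If the run drawn there has $a=0$, the exploration moves to $C_1$ and then to $C_2$. If it has $a=1$, the order is reversed. \qed
\end{example}

Since the order of the visits depends on the outcomes, it is not evident that a run drawn late has the intended distribution. For the root it is evident, and we show that the root does not matter.

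\begin{lemma}[Gluing]
\label{lem:gluing}
In a causally acyclic scenario, all empirical models and all possibilistic models are noncontextual.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:consistency} and~\ref{lem:locality}(a), every exploration returns a family of the form $(g[C])_{C\in\cover}$. Fix $g$. If $e(g[C])=0$ for some $C$, then the random exploration returns this family with probability $0$. Otherwise, it returns the family exactly if every draw agrees with $g$. Along this branch, the choices in (E1) are determined and follow Prim's algorithm for $w_g$, so they produce a causal join tree $T$ for $g$. Multiplying the conditional probabilities along the branch gives
\begin{equation}
\label{eq:product}
\frac{\prod_{C\in\cover}e(g[C])}{\prod_{CD\text{ edge of }T}e(g[C\cap D])} .
\end{equation}
By Lemma~\ref{lem:separators}, this number does not depend on $T$. All roots thus yield the same distribution on families. Taking $C$ as the root shows that, under this distribution, the run over $C$ is distributed according to $e_C$. Extending each family to an assignment gives the required random assignment.

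For a possibilistic model and $r\in S_C$, explore with root $C$ and first run $r$. In (E2) we can always choose $r_{j+1}\in S_{D_{j+1}}$. By Lemma~\ref{lem:consistency}, the chosen runs extend to an assignment $f$. It satisfies $f[C]=r$ and $f[D]\in S_D$ for all $D$.
\end{proof}

\section{Obstructions}
\label{sec:obstructions}

We next turn each of the two failures in Lemma~\ref{lem:decomposition} into a strongly contextual model. Fix an assignment $g$, and for each $x$ fix an outcome different from $g(x)$. For $B\subseteq X$, let $g_B$ be the assignment that takes these alternative outcomes on $B$ and agrees with $g$ elsewhere.

\begin{lemma}[Disconnected Measurements]
\label{lem:disconnected}
If some $G^g_x$ is disconnected, then there is a strongly contextual model.
\end{lemma}

\begin{proof}
Let $K$ be a component of $G^g_x$. Put $r_C=g_{\{x\}}[C]$ for $C\in K$, and $r_C=g[C]$ for all other contexts. If $C\in K$ and $D\notin K$, then $x\notin(C\cap D)^g$, so $r_C$ and $r_D$ have the same restriction to $C\cap D$ by Lemma~\ref{lem:locality}(a). The point masses at the runs $r_C$ thus form a model. For $C\in K$, Lemma~\ref{lem:locality}(b) shows that $r_C$ is defined at $x$, with $r_C(x)\ne g(x)$. For $D$ in another component, $r_D(x)=g(x)$. No assignment contains both runs.
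\end{proof}

For cycles, some care is needed, since changing an outcome may disable some measurements and enable others. We control this by never changing more than one block of measurements at a time.

\begin{lemma}[Blocks]
\label{lem:blocks}
If $H_g$ is not acyclic, then there are $k\ge3$ disjoint nonempty sets $B_1,\dots,B_k$, each connected in the primal graph, such that no $C^g$ meets all of them, while for each $j$ some $C^g$ meets all except $B_j$.
\end{lemma}

\begin{proof}
If $H_g$ is not conformal, take a minimal clique that is contained in no $C^g$. It has at least three vertices, and we take its singletons. Otherwise there is a chordless cycle $x_1,\dots,x_n$ with $n\ge4$. We take $\{x_1\}$, $\{x_2\}$ and $\{x_3,\dots,x_n\}$. Any two of these sets are joined by an edge, and no vertex of the third is adjacent to both $x_1$ and $x_2$.
\end{proof}

\begin{lemma}[Cycles]
\label{lem:cycles}
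If all $G^g_x$ are connected and $H_g$ is not acyclic, then there is a strongly contextual model.
\end{lemma}

\begin{proof}
Take the blocks of Lemma~\ref{lem:blocks} and write $g_j$ for $g_{B_j}$. For a subset $U$ of a context, let $J(U)=\{j\mid B_j\cap U^g\ne\emptyset\}$. This set has at most $k-1$ elements. Let $e_U$ be the distribution that returns $g_j[U]$ with probability $1/(k-1)$ for each $j\in J(U)$, and $g[U]$ with the remaining probability. If $U\subseteq C$, then $J(U)\subseteq J(C)$, and $g_j[U]=g[U]$ for $j\notin J(U)$ by Lemma~\ref{lem:locality}(a). So $e_U$ is the marginal of $e_C$, and the $e_C$ form a model.

Suppose that an assignment $f$ satisfies $e_C(f[C])>0$ for all $C$. Say that $j$ \emph{shows} in $U$ if $f[U]$ disagrees with $g$ at some measurement in $B_j$. If $f[C]=g[C]$, then no index shows in $C$. If $f[C]=g_j[C]$ with $j\in J(C)$, then $j$ shows in $C$ by Lemma~\ref{lem:locality}(b), and no other index does. Hence at most one index shows in each context $C$, and exactly one if $|J(C)|=k-1$.

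Let $j$ show in $C$, so that $j\in J(C)$ and $f[C]=g_j[C]$. If $CD$ is an edge of $G^g_x$ with $x\in B_j$, then $f[C\cap D]=g_j[C\cap D]$ and $x\in(C\cap D)^g$. By Lemma~\ref{lem:locality}(b), $j$ shows in $C\cap D$, and therefore in $D$. The union of the graphs $G^g_x$ for $x\in B_j$ is connected, because each of them is connected, $B_j$ is connected, and the graphs of adjacent measurements share a vertex. It follows that $j$ shows in every context $D$ with $j\in J(D)$.

For each $j$, choose a context $C_j$ with $J(C_j)=\{1,\dots,k\}\setminus\{j\}$. Some index $i$ shows in $C_1$, and some index $j\ne i$ shows in $C_i$. Since $k\ge3$, there is an index $l\notin\{i,j\}$. Both $i$ and $j$ show in $C_l$, a contradiction.
\end{proof}

\begin{example}
Take three binary measurements in a flat scenario, with the three pairs as contexts. The construction gives Specker's triangle~\cite{LSW11}: in each context, exactly one of the two outcomes deviates from $g$. \qed
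\end{example}

\begin{theorem}[Causal Vorob'ev Theorem]
\label{thm:main}
For every causal contextuality scenario, the following are equivalent.
\begin{enumerate}
\item[(1)] The scenario is causally acyclic.
\item[(2)] Every empirical model is noncontextual.
\item[(3)] Every possibilistic model is noncontextual.
\item[(4)] No empirical model is strongly contextual.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:gluing} shows that (1) implies (2) and (3). Clearly (2) implies (4). So does (3), because the supports of an empirical model form a possibilistic model. If (1) fails, then so does (4), by Lemmas~\ref{lem:decomposition}, \ref{lem:disconnected} and~\ref{lem:cycles}.
\end{proof}

\section{Quantum Models}
\label{sec:quantum}

Quantum models arise when distributions are replaced by projective measurements, as in~\cite{ABSZ17}. A \emph{realization} on a nonzero Hilbert space $\hilb$ gives, for each context $C$, projectors $P_C(r)$, $r\in\Gamma(C)$, that sum to $I$, such that $P_C$ and $P_D$ have the same marginal on $\Gamma(C\cap D)$. A realization and a unit vector $\psi$ determine the model $e_C(r)=\langle\psi,P_C(r)\psi\rangle$. We call such models \emph{quantum}. For flat scenarios this is the usual notion, with one projective measurement for each $x$ and commutation within contexts.

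The proof of Lemma~\ref{lem:valuations} applies to projectors as well. A realization is thus the same as a projector-valued function $P$ on feasible histories that satisfies $P(\emptyset)=I$ and~\eqref{eq:valuation}. If the domains of $h$ and $h'$ lie in a common context $C$, then $P(h)$ and $P(h')$ are sums of the orthogonal projectors $P_C(r)$. Hence
\begin{equation}
\label{eq:commute}
P(h)P(h')=P(h')P(h),\quad\text{and this equals $P(h\cup h')$ if $h$ and $h'$ are consistent.}
\end{equation}

\runin{Stable scenarios.}
A \emph{cause} of $x$ is a minimal history at which $x$ is accessible. For every assignment $g$,
\begin{equation}
\label{eq:cause}
x\in U^g\iff g\text{ contains a cause $u$ of $x$ with }\dom u\cup\{x\}\subseteq U .
\end{equation}
A scenario is \emph{stable} if distinct causes of the same measurement are inconsistent; compare~\cite{KP93,Win87}. Then a section contains at most one cause of $x$, and a history defined at $x$ contains exactly one. Flat scenarios are stable. So are the scenarios with one enabling section per measurement, and the encodings of Bell scenarios over a causal order in~\cite{ABS24}. In a stable scenario, \eqref{eq:cause} gives $(C\cap D)^g=C^g\cap D^g$. Causal acyclicity then just says that every $H_g$ is acyclic.

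\begin{lemma}[Chordless Cycles]
\label{lem:chordless}
If $\scen$ is stable and some $H_g$ is not chordal, then $\scen$ has a contextual quantum model on $\mathbb C^4$.
\end{lemma}

\begin{proof}
Let $W=\{x_1,\dots,x_n\}$ be a chordless cycle with $n\ge4$, and let $u_i$ be the cause of $x_i$ in $g$. Suppose that $x_j\in\dom u_i$. Then every $C^g$ that contains $x_i$ contains $x_j$. So $x_j$ is a neighbor of $x_i$ on the cycle and is adjacent to its other neighbor, which is impossible. Hence $u_i\subseteq g_S$ for all $S\subseteq W$. By stability and~\eqref{eq:cause}, $W\cap U^{g_S}=W\cap U^g$ for all $U$. We call this set $W_U$. Lemma~\ref{lem:locality}(a) now gives
\begin{equation}
\label{eq:flip}
g_S[U]=g_{S\cap W_U}[U].
\end{equation}

Choose $\pm1$-valued observables $A_0,A_1$ on one qubit, $B_0,B_1$ on a second qubit, and a state $\psi$ in which $A_0B_0+A_1B_0+A_1B_1-A_0B_1$ has expectation $2\sqrt2$~\cite{CHSH69}. Attach $A_0,B_0,A_1$ to $x_1,x_2,x_3$, and attach $B_1$ to each of $x_4,\dots,x_n$. Adjacent vertices carry commuting observables. For a subset $U$ of a context, $W_U$ is a clique of the cycle. Let $P_U$ measure the observables of $W_U$ and return $g_S[U]$, where $S$ is the set of vertices with result $-1$. By~\eqref{eq:flip}, $P_U$ is the marginal of $P_C$ whenever $U\subseteq C$. This defines a realization.

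Suppose that a random assignment $f$ explains the resulting model. Put $\varepsilon_i=1$ if $f(x_i)=g(x_i)$, and $\varepsilon_i=-1$ otherwise. Every edge of the cycle equals $W_C$ for some context $C$, and $g_S[C]$ is defined at both of its ends. So the signs at its ends have the same joint distribution as the attached observables. In particular, $\varepsilon_4=\dots=\varepsilon_n$ almost surely, and $\varepsilon_1\varepsilon_2+\varepsilon_3\varepsilon_2+\varepsilon_3\varepsilon_4-\varepsilon_1\varepsilon_4$ has expectation $2\sqrt2$. But this expression is always $\pm2$.
\end{proof}

\noindent\textbf{Unfolding.}
For the converse, we enlarge the contexts to cliques and apply Theorem~\ref{thm:main}. Whether two measurements commute may depend on their causes, so we first split each measurement according to its causes. This is the standard passage from stable to prime event structures~\cite{Win87}.

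Let $\scen$ be stable. An \emph{occurrence} is a pair $(x,u)$, where $u$ is a cause of $x$ and $\dom u\cup\{x\}$ is contained in a context. Occurrences $(x,u)$ and $(y,v)$ are \emph{adjacent} if $\dom u\cup\dom v\cup\{x,y\}$ is contained in a context. A history $h$ is \emph{admissible} if $(x,u_x)$ is an occurrence for each $x\in\dom h$, where $u_x$ is the cause of $x$ in $h$. In that case, let $\hat h$ be the function that maps each such $(x,u_x)$ to $h(x)$. Feasible histories are admissible.

The \emph{unfolded scenario} $\hat\scen$ has the occurrences as measurements. The occurrence $(x,u)$ has the outcomes $O_x$ and is enabled by $\hat u$ only. The contexts are the maximal sets of pairwise adjacent occurrences.

\begin{lemma}[Unfolding]
\label{lem:unfolding}
The map $h\mapsto\hat h$ is an order isomorphism from the admissible histories of $\scen$ onto the histories of $\hat\scen$. If all $H_g$ are chordal, then $\hat\scen$ is causally acyclic.
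\end{lemma}

\begin{proof}
By stability, a measurement has the same cause in a history as in any sub-history defined at it. Hence $h\subseteq h'$ iff $\hat h\subseteq\hat h'$. For the same reason, $(x,u)$ is accessible at $\hat h$ iff $u\subseteq h$ and $x\notin\dom h$. Adding $((x,u),o)$ to $\hat h$ thus corresponds to adding $(x,o)$ to $h$, and every step in a construction of an admissible history is of this kind. The first claim follows by induction.

The scenario $\hat\scen$ is stable, since $\hat u$ is the only cause of $(x,u)$. It therefore suffices to show that $H_\gamma$ is acyclic for each assignment $\gamma$ of $\hat\scen$. The largest history in $\gamma$ is a maximal history, so it is $\hat h$ for a maximal admissible $h$. Extend $h$ to an assignment $g$ of $\scen$. For every $C\in\cover$, the history $h\cup g[C]$ is admissible, so $g[C]\subseteq h$. Together with~\eqref{eq:cause}, this shows that $\dom h$ is the vertex set of $H_g$. We identify each $x\in\dom h$ with its occurrence $(x,u_x)$. By~\eqref{eq:cause}, two of these occurrences are adjacent iff they are adjacent in the primal graph of $H_g$. For every context $K$ of $\hat\scen$, the set $K^\gamma$ is thus a clique of this graph.

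Conversely, let $Q$ be a maximal clique of this graph, and let $x\in Q$. Each $y\in\dom u_x$ lies in every $C^g$ that contains $x$, so $y\in Q$. The part of $h$ with domain $Q$ is therefore the union of the histories $u_x\cup\{(x,h(x))\}$ for $x\in Q$, and is itself a history. Its occurrences lie in some context $K$ of $\hat\scen$, which gives $Q\subseteq K^\gamma$. So $H_\gamma$ is conformal and has the same primal graph as $H_g$. It is acyclic because $H_g$ is chordal.
\end{proof}

\begin{theorem}[Stable Scenarios]
\label{thm:stable}
All quantum models of a stable scenario are noncontextual iff $H_g$ is chordal for every assignment $g$.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:chordless}. For the other, let all $H_g$ be chordal, and let $e$ be the model given by $P$ and $\psi$. For a feasible history $\hat h$ of $\hat\scen$, put
\[
\hat P(\hat h)=\prod_{x\in\dom h}P\bigl(u_x\cup\{(x,h(x))\}\bigr).
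\]
By adjacency and~\eqref{eq:commute}, the factors commute, so $\hat P(\hat h)$ is a projector. If $h$ is feasible in $\scen$, then $\hat h$ is feasible in $\hat\scen$, and $\hat P(\hat h)=P(h)$ by~\eqref{eq:commute}. Suppose that $(x,u)$ is accessible at $\hat h$ within a context of $\hat\scen$. Then
\[
\sum_{o\in O_x}\hat P\bigl(\hat h\cup\{((x,u),o)\}\bigr)
=\hat P(\hat h)\,P(u)=\hat P(\hat h)\,\hat P(\hat u)=\hat P(\hat h),
\]
because every factor of $\hat P(\hat u)$ is a factor of $\hat P(\hat h)$. Hence $\hat P$ is a realization of $\hat\scen$.

By Lemma~\ref{lem:unfolding} and Theorem~\ref{thm:main}, the model given by $\hat P$ and $\psi$ is noncontextual. So there is a random admissible history $v$ of $\scen$ with $\Pr[h\subseteq v]=\langle\psi,\hat P(\hat h)\psi\rangle$ whenever $\hat h$ is feasible. Extend $v$ to an assignment $f$. For $r\in\Gamma(C)$ we obtain $\Pr[f[C]=r]\ge\Pr[r\subseteq v]=e_C(r)$. Both sides sum to $1$ over $r$, so equality holds.
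\end{proof}

\section{Deciding Contextuality}
\label{sec:deciding}

We now ask whether a given scenario admits contextual models. The input lists the outcomes, the enabling relation and the cover explicitly. For flat scenarios, acyclicity and chordality can be tested in polynomial time. Causality adds a quantifier over assignments, and this cannot be avoided.

\begin{theorem}[Complexity]
\label{thm:complexity}
Deciding whether all empirical models of a scenario are noncontextual is coNP-complete. On stable scenarios, the same holds for quantum models. Both problems are coNP-hard already for stable scenarios with binary outcomes and four contexts.
\end{theorem}

\begin{proof}
Given $g$, each active part $U^g$ can be computed by adding accessible measurements until none is left. In polynomial time we can then test the condition of Lemma~\ref{lem:weight} on a tree of maximum weight, or test $H_g$ for chordality. Membership in coNP follows from Theorems~\ref{thm:main} and~\ref{thm:stable}.

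For hardness, take a formula in 3-CNF. Introduce a binary measurement for each variable that occurs in it, enabled by $\emptyset$. For each clause, introduce a binary measurement that is enabled by every satisfying assignment to the variables of that clause. Let $Y$ be the set of all these measurements. Add binary measurements $a_0,\dots,a_3$, each enabled by the section that maps all clause measurements to $0$. The contexts are $Y\cup\{a_i,a_{i+1}\}$, with indices modulo~$4$. All causes of a measurement have the same domain, so the scenario is stable.

If the formula is unsatisfiable, no $a_i$ is ever active. The four active parts then coincide, and every $H_g$ is acyclic. If it is satisfiable, then $a_0,\dots,a_3$ form a chordless cycle in some $H_g$.
\end{proof}

Without stability, the quantum problem is much harder. A measurement with two consistent causes can take part in different contexts for different reasons. We use this to force commutation on a chosen subspace only.

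\runin{Linear systems.}
Consider equations $\sum_{i\in V_c}z_i=b_c$ over $\mathbb Z_2$ in the variables $z_1,\dots,z_n$. We may assume that each $V_c$ is nonempty and that each variable occurs in some equation. An \emph{operator solution} consists of self-adjoint involutions $A_1,\dots,A_n$ on a nonzero Hilbert space such that, for each $c$, the $A_i$ with $i\in V_c$ commute and have product $(-1)^{b_c}I$. In terms of the projectors $A_i^o=(I+(-1)^oA_i)/2$, the product condition says that $\prod_{i\in V_c}A_i^{s(i)}=0$ whenever $s\colon V_c\to\mathbb Z_2$ violates equation~$c$.

Slofstra proved that it is undecidable whether a system has an operator solution~\cite[Cor.~3.3]{Slo20}, and also whether it has a finite-dimensional one~\cite[Cor.~1.4]{Slo19}. He states these results for perfect strategies in the associated game, which correspond to operator solutions by~\cite{CLS17,CM14}.

A scenario cannot impose the equations directly, since every assignment defines a model. We therefore take two copies of the variables and arrange that a violation in either copy makes the other copy commute. The scenario has binary measurements $k,l,x_1,\dots,x_n,y_1,\dots,y_n$. Write $x(V)=\{x_i\mid i\in V\}$, and define $y(V)$ in the same way. An \emph{$x$-violation} is a section with domain $x(V_c)$ that violates equation $c$, for some $c$; \emph{$y$-violations} are defined analogously. The enabling relation is as follows.
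\begin{itemize}
\item The measurements $k$ and $l$ are enabled by $\emptyset$.
\item Each $x_i$ is enabled by either outcome of $k$, and by every $y$-violation.
\item Each $y_i$ is enabled by either outcome of $l$, and by every $x$-violation.
\end{itemize}
For all equations $c$ and $d$, we have the contexts
\begin{gather*}
N_{cd}=\{k,l\}\cup x(V_c)\cup y(V_d),\\
L_c=\{k\}\cup x(V_c)\cup\{y_1,\dots,y_n\},\qquad
R_d=\{l\}\cup y(V_d)\cup\{x_1,\dots,x_n\}.
\end{gather*}
The runs over $N_{cd}$ are all sections with domain $N_{cd}$. Within $R_d$, the $x_i$ become accessible only after a $y$-violation. The runs over $R_d$ are thus the sections with domain $\{l\}\cup y(V_d)$ that contain no $y$-violation, and the sections with domain $R_d$ that contain one. The contexts $L_c$ are symmetric.

\begin{lemma}[Reduction]
\label{lem:reduction}
Suppose that the system has no solution in $\mathbb Z_2$.
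\begin{enumerate}
\item[(a)] An operator solution on $\hilb$ yields a strongly contextual quantum model on $\hilb\otimes\hilb$.
\item[(b)] A contextual quantum model on $\hilb$ yields an operator solution on a closed subspace of $\hilb$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we attach projectors $E_z^0,E_z^1$ with sum $I$ to each measurement $z$. For a section $s$, we write $E(s)=\prod_{(z,o)\in s}E_z^o$ when the factors commute.

(a) Put $E_k^0=E_l^0=I$, $E_{x_i}^o=A_i^o\otimes I$ and $E_{y_i}^o=I\otimes A_i^o$. These projectors commute within each $N_{cd}$, and $E(s)=0$ for every violation $s$. For a feasible history $h$, put $P(h)=0$ if $h$ contains a violation. Otherwise $\dom h$ lies in some $N_{cd}$, and we put $P(h)=E(h)$. Then $P$ agrees with $E$ on all histories within the contexts $N_{cd}$.

To check~\eqref{eq:valuation}, let $z$ be accessible at $h$ within a context. If $h$ contains a violation, both sides vanish. If not, then $\dom h\cup\{z\}$ lies in some $N_{cd}$, and the equation follows from $E_z^0+E_z^1=I$. So $P$ is a realization. Take any unit vector. If an assignment $f$ satisfied $e(f[N_{cc}])>0$ for all $c$, then its values on $x_1,\dots,x_n$ would solve the system. The model is therefore strongly contextual.

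(b) Let the model be given by $P$ and $\psi$. Put
\[
E_k^o=P(\{(k,o)\}),\qquad E_{x_i}^o=\sum_{o'}P(\{(k,o'),(x_i,o)\}),
\]
and define $E_l^o$ and $E_{y_i}^o$ symmetrically. These are the marginals of $P_{N_{cd}}$ on single measurements, for every $N_{cd}$ that contains the measurement. Hence they commute within each $N_{cd}$, and $P(h)=E(h)$ for all histories within $N_{cd}$. In particular, the projectors of $k$ and $l$ commute with all others, and those of $x_i$ commute with those of $y_j$ for all $i,j$.

Let $h$ be a section with domain $\{l\}\cup y(V_d)$ that contains a $y$-violation. For all $i$ and $o$, the section $h\cup\{(x_i,o)\}$ is a history. Its domain lies in $R_d$, and also in $N_{cd}$ for any $c$ with $i\in V_c$. The latter gives $P(h\cup\{(x_i,o)\})=E(h)E_{x_i}^o$. Applying~\eqref{eq:commute} in $R_d$, we obtain
\begin{equation}
\label{eq:conditional}
E(h)\,[E_{x_i}^0,E_{x_j}^0]=0
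\qquad\text{and}\qquad
P(h\cup t)=E(h)\prod_{i}E_{x_i}^{t(x_i)}
\end{equation}
for all $i,j$ and all sections $t$ with domain $\{x_1,\dots,x_n\}$. The symmetric statements hold for $L_c$.

Suppose that all the projectors $E_z^o$ commute. Then $P(r)=E(r)$ for every run $r$ over every context, by~\eqref{eq:conditional} and the description of the runs. The random assignment that equals $f$ with probability $\langle\psi,E(f)\psi\rangle$ explains the model, contrary to our assumption.

By symmetry, we may therefore assume that some commutator $Z=[E_{x_i}^0,E_{x_j}^0]$ is nonzero. Let $\hilb'$ be the closure of its range. Every $E_{y_a}^o$ commutes with $Z$ and so leaves $\hilb'$ invariant. For a $y$-violation $s$, summing the first equation in~\eqref{eq:conditional} over the two outcomes of $l$ gives $E(s)Z=0$. Thus $E(s)$ vanishes on $\hilb'$, and the involutions $E_{y_a}^0-E_{y_a}^1$, $a=1,\dots,n$, restrict to an operator solution on $\hilb'$.
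\end{proof}

\begin{theorem}[Undecidability]
\label{thm:undecidable}
It is undecidable whether a causal contextuality scenario with binary outcomes has a contextual quantum model. This remains true if we ask for a strongly contextual model, for a finite-dimensional one, or for both.
\end{theorem}

\begin{proof}
Given a linear system, first test whether it has a solution in $\mathbb Z_2$. If so, it has a one-dimensional operator solution. If not, Lemma~\ref{lem:reduction} shows that it has an operator solution iff the scenario has a contextual quantum model, iff the scenario has a strongly contextual one. Both parts of the lemma preserve finite dimension. An algorithm for any of the four problems would thus contradict one of Slofstra's theorems.
\end{proof}

\section{Related Work}
\label{sec:related}

The flat case of Theorem~\ref{thm:main} goes back to Vorob'ev~\cite{Vor62} for distributions and to Beeri, Fagin, Maier and Yannakakis~\cite{BFMY83} for relations. Barbosa~\cite{Bar15} developed its role in contextuality, and Atserias and Kolaitis~\cite{AK20} extended it to positive semirings. The description of join trees as spanning trees of maximum weight~\cite{BG81} is classical, as is the product formula~\eqref{eq:product} for a fixed tree~\cite{Lau96}. In all these settings, the tree is chosen before any outcome is seen. Our gluing argument is needed because, as Fig.~\ref{fig:switch} shows, such a tree need not exist.

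Causal versions of the sheaf-theoretic framework were proposed by Mansfield~\cite{Man17} and by Gogioso and Pinzani~\cite{GP21,GP23}. The latter prove that static and dynamical total orders admit no nonlocality. The scenarios we study are those of Abramsky, Barbosa and Searle~\cite{ABS24}, and are based on the concrete domains of Kahn and Plotkin~\cite{KP93}. The same authors have announced a translation of certain temporal scenarios into flat ones, through which the flat theorem can be applied~\cite{SBA24}. Fourny~\cite{Fou24} relates scenarios with unique causal bridges and causally secured covers to extensive-form games. For such games with two players, Farina and Sandholm~\cite{FS20} give a sufficient condition under which locally consistent correlation plans are mixtures of pure strategies. These results concern particular causal structures, whereas Theorem~\ref{thm:main} is an exact criterion that places no condition on the enabling relation or the cover. That deterministic models can fail to glue was observed in~\cite{ABS24,GP23}, and Lemma~\ref{lem:disconnected} generalizes the example from~\cite{ABS24}. A similar effect underlies Pearl's instrumental inequality~\cite{Pea95}.

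For flat scenarios, Ramanathan, Soeda, Kurzy\'nski and Kaszlikowski~\cite{RSKK12} showed that chordality yields a joint distribution, and Xu and Cabello~\cite{XC19} established it as the exact criterion for ideal quantum measurements. Theorem~\ref{thm:stable} extends their criterion. The closest precedent for Theorem~\ref{thm:undecidable} is due to Fritz~\cite{Fri21}. He deduced from Slofstra's work that it is undecidable whether a scenario in the hypergraph framework of~\cite{AFLS15} has any quantum model. Those scenarios can impose linear equations outright. Ours always have classical models, and without the enabling relation the question would be decidable in polynomial time. The undecidability comes from the conditional commutation in~\eqref{eq:conditional}.

\section{Conclusions}
\label{sec:conclusions}

We have shown that a causal scenario is free of contextuality exactly if every assignment of outcomes has a causal join tree. The proof gives an explicit global distribution and a procedure for sampling from it, and it produces a strongly contextual model whenever the criterion fails. For quantum models, chordality is the exact criterion in stable scenarios, while the general problem is undecidable.

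Two questions remain. The first concerns measurements with a single outcome, which can serve to represent the experimenter's own choices. Causal acyclicity is still sufficient in their presence, since Section~\ref{sec:gluing} never uses a second outcome, but it is no longer necessary. We do not know the exact criterion. The second is how far stability can be relaxed before the quantum problem becomes undecidable. In our reduction a measurement has many consistent causes, and it would be interesting to know whether two causes per measurement already suffice.

\end{document}
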